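\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\NEXP}{\textsc{NExpTime}}

\title{Matching Logic Modulo Associativity and Commutativity:\\
Deciding and Eliminating Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the negation of matching logic patterns in term models with
associative and commutative (AC) symbols, the models in which program
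configurations live.
We prove that satisfiability of Boolean combinations of term patterns is
decidable and \NEXP-complete, for any number of sorts and AC symbols, with or
without units, and with no restriction on repeated variables.
This settles the \emph{AC complement problem}, which dates from the early 1990s
and is recorded in the RTA list of open problems.
Decidability extends to entailment between positive patterns, and to patterns
with side conditions over decidable built-in domains.
We then prove that \emph{negation elimination} modulo AC is decidable: one can
tell whether the instances of a term that match none of finitely many other
terms are described by a finite disjunction of terms, and compute the
disjunction when there is one.
This second result holds for all one-sorted AC signatures, and for many-sorted
signatures with units under two conditions.
It extends to AC symbols the theorem of Lassez and Marriott on free terms.
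\end{abstract}

\tableofcontents

\section{Introduction}

A rule of an operational semantics applies to the configurations that match its
left-hand side.
Many questions about a semantics concern the configurations that do \emph{not}
match.
Do the rules defining an operation cover all cases?
Can a symbolic state get stuck?
What is left of it for a default rule to handle?
Matching logic~\cite{Ros17} states such questions directly, because its patterns
are closed under negation.
The instances of a term $t$ that are instances of none of $t_1,\dots,t_n$ are the
elements of the term model that match
\begin{equation}\label{eq:compl}
(\exists\bar x\,.\,t)\ \wedge\ \neg(\exists\bar x_1\,.\,t_1)\ \wedge\ \cdots\
\wedge\ \neg(\exists\bar x_n\,.\,t_n).
\end{equation}
The \emph{complement problem} asks whether there is such an element.
The \emph{negation elimination problem} asks whether~\eqref{eq:compl} is
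equivalent to a finite disjunction of terms, to which ordinary matching and
unification apply.

For free symbols, both problems were solved by Lassez and Marriott~\cite{LM87}.
Configurations, however, are not free terms.
Their cells, threads and heaps are nested multisets, built with associative and
commutative (AC) symbols, and their patterns repeat variables in order to relate
one multiset to another.
Ro\c{s}u~\cite[Section~13]{Ros17} leaves two related tasks for future work:
finding effective fragments of matching logic, and extending the known
techniques for eliminating negation.

Modulo AC these are old problems.
The complement problem is recorded as open in the remark to Problem~25 of the
RTA list~\cite{RTA}.
It has been solved for linear terms and for restricted forms of
non-linearity~\cite{LM94,Fer96}, and negation elimination has been solved for
linear terms~\cite{Fer96}.
Several nearby problems are undecidable: the $\exists^*\forall^*$ theory of
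ground terms modulo AC~\cite{Mar02}, ground reducibility modulo
AC~\cite{KNRZ91}, and inclusion of patterns modulo associativity
alone~\cite{JSSY95}.

We show that both problems are decidable for terms with arbitrary repeated
variables.
\begin{itemize}
\item Satisfiability of Boolean combinations of term patterns modulo AC, with or
without units, is \NEXP-complete, and so is the complement problem
(Theorem~\ref{thm:sat}).
\item Negation elimination for~\eqref{eq:compl} is decidable, and an equivalent
disjunction can be computed when it exists (Theorem~\ref{thm:elim}).
This covers every one-sorted AC signature.
For many-sorted signatures and for units it requires
Assumption~\ref{asm:elim}.
\end{itemize}
The first result rests on a small witness property.
If~\eqref{eq:compl} is satisfiable, then this is certified by a term with at most
exponentially many \emph{distinct} subterms, so that only its multiplicities
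remain to be found.
The main step uses Hall's marriage theorem to delete elements from many multisets
at once without creating a match.
The second result rests on an algebraic description of the sets that can be
negated, which the first result allows us to test.

Section~\ref{sec:basic} introduces patterns modulo AC and restates matching in
terms of multiplicities.
Section~\ref{sec:small} proves the small witness property, and
Section~\ref{sec:presburger} derives the decision procedure and the lower bound.
Section~\ref{sec:builtin} adds built-in domains.
Section~\ref{sec:elim} treats negation elimination.
Sections~\ref{sec:related} and~\ref{sec:conclusion} cover related work and the
questions that remain.

\section{AC Patterns: Basic Notions}\label{sec:basic}

\subsection{Terms and Patterns}

Let $(S,\Sigma)$ be a finite many-sorted signature in which every sort has a
ground term.
Some symbols $+\in\Sigma_{ss,s}$ are declared AC.
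An AC symbol may have a constant as its unit, different symbols having different
units.
All symbols that are not AC, including the units, are called \emph{free}.
We write $T$ for the algebra of ground terms modulo these axioms, regarded as a
matching logic model.

Terms are kept in normal form: nested applications of an AC symbol are flattened,
and its unit is erased from its arguments.
Heads, arguments, heights and depths all refer to the normal form.
A \emph{sum} is a term with an AC head.
Its arguments form a multiset, whose size, at least two, is its \emph{width}.
We write $U(e)$ for the multiplicity of $e$ as an argument of the sum $U$, and
$k\cdot e$ for the sum of $k$ copies of $e$.
The set $\Sub(u)$ of \emph{subterms} contains $u$ and the subterms of its
arguments; partial sums do not count.

A \emph{$+$-atom} is a term of the sort of $+$ that is neither headed by $+$ nor
equal to its unit.
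We assume that every AC symbol has a ground atom.
Otherwise its sort has a single element and the symbol can be dropped.

A symbol is \emph{infinite} if it heads infinitely many elements of $T$, and
\emph{finite} otherwise.
AC symbols are infinite, and a free symbol is infinite iff one of its argument
sorts is, so the infinite symbols can be computed in polynomial time.
If a symbol occurs twice on a branch of a ground term, then the part between the
two occurrences can be iterated.
Hence a ground term with a finite head has height at most $|\Sigma|$.

\begin{defi}
For a term $t$ with variables $\bar x$, let $\den t$ be the set of its ground
instances, that is, the elements of $T$ that match $\exists\bar x\,.\,t$.
A set is \textbf{explicit} if it is a finite union of sets $\den t$ of one sort.
A \textbf{Boolean pattern} is built from closed patterns $\exists\bar x\,.\,t$ of
one sort with $\neg$, $\wedge$ and $\vee$.
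A \textbf{positive pattern} is built from variables and symbols with $\wedge$,
$\vee$, $\exists$ and definedness $\lceil\_\rceil$, nested arbitrarily.
\end{defi}

We write tuples as terms $\tup{u_1,\dots,u_n}$, using a new free symbol with a
new result sort.
Positive patterns include equalities between terms, since $t=t'$ can be written
$\lceil t\wedge t'\rceil$.

\begin{prop}\label{prop:unif}
Explicit sets are effectively closed under union and intersection, and under
images and preimages by maps $\tup{\bar x}\mapsto g(\bar x)$ with $g$ a term.
If $\varphi$ is a positive pattern with free variables $\bar x$, then the tuples
$\tup{u,\rho(\bar x)}$ such that $u$ matches $\varphi$ under the valuation $\rho$
form a computable explicit set.
\end{prop}
\begin{proof}
Every finite system of equations modulo our axioms has a finite, computable,
complete set of unifiers~\cite{Sti81,Fag87,BS01,HM12}.
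So its ground solutions, projected to any list of variables, form an explicit
set.
Each set in the statement is defined by an existential positive formula, and is
thus a finite union of such projections.
For $\varphi$ the formula is obtained by structural induction, as
in~\cite[Section~10]{Ros17}.
\end{proof}

\subsection{Example}

Let configurations be multisets of cells, where $\mathit{task}(x)$ requests a
multiset $x$ of resources and $\mathit{pool}(y)$ offers a multiset $y$.
Some task can run in the configurations that match
\[
\exists x,y,c\,.\ \mathit{task}(x)+\mathit{pool}(x+y)+c .
\]
A configuration with one pool matches the negation iff \emph{for every} task
\emph{there is} a resource that it requests more often than the pool offers it.
A single negation therefore expresses a quantifier alternation across nested
multisets.
The missing resource is not named by the pattern, and deleting it from the task
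may create a match.
This is why counterexamples are hard to shrink.

Negation elimination also behaves differently from the free case, where it is
governed by linearity.
Take a symbol $+$ with a unit and just two atoms $a$ and $b$.
The non-linear term $x+x$ has an explicit complement, given by $a+y+y$, $b+y+y$
and $a+b+y+y$.
The linear term $a+x$ does not: its complement is infinite, yet every term
containing a variable has an instance containing $a$.

\subsection{Templates}

We shall work with terms that contain \emph{parameters}, which are new free
constants.
Such a term is an instance of $t$ if it equals $t\sigma$ for a substitution
$\sigma$ whose values may contain parameters.
Substituting ground terms for the parameters takes instances of $t$ to instances
of $t$.

The following notion separates a match into a bounded part and a condition on
multiplicities that treats each argument independently.

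\begin{defi}
A \textbf{template} $q$ is a term in normal form with two kinds of variables,
\textbf{ordinary} and \textbf{bag} variables.
Each bag variable occurs only as an argument of one fixed AC symbol, and each sum
has at least two arguments, counted with multiplicity, that are not bag variables.
The \textbf{positions} of $q$ are the nodes of its tree that are not labelled by
bag variables, and $I_q$ is the set of positions labelled by AC symbols.
For a bag variable $Y$, the vector $c_Y\in\N^{I_q}$ counts the occurrences of $Y$
as an argument at each position.
Let $M_q\subseteq\N^{I_q}$ be the additive monoid generated by these vectors.

A \textbf{match} of $q$ in a term $u$ of the same sort is a map $h$ from
positions to $\Sub(u)$ that sends the root to $u$ and satisfies:
\begin{itemize}
\item[(M1)] Positions labelled by the same variable have the same image.
If $\pi$ is labelled by a symbol $f$, then $h(\pi)$ has head $f$; if $f$ is free,
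then $h$ sends the children of $\pi$ to the corresponding arguments of $h(\pi)$.
\item[(M2)] For every term $e$, the monoid $M_q$ contains the vector
\[
\Delta_h(e)=\bigl(\,h(\pi)(e)-\#\{\text{children }\pi'\text{ of }\pi
\text{ with }h(\pi')=e\}\,\bigr)_{\pi\in I_q}.
\]
\end{itemize}
\end{defi}

Since vectors in $M_q$ are non-negative, a match sends every child of $\pi$ to an
argument of $h(\pi)$.

\begin{prop}\label{prop:templates}
From a term $t$ one can compute, in exponential time, a set of templates with at
most $3|t|$ positions each, such that a term $u$, possibly with parameters, is an
instance of $t$ iff one of these templates has a match in $u$.
\end{prop}
\begin{proof}
For each variable $y$ of $t$ make one of three choices: keep $y$; replace it by a
unit of its sort; or replace it by $y'+y''+Y$, where $+$ is an AC symbol of its
sort and $Y$ is a bag variable.
Then normalize.
Each combination of choices gives a template.

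Let $h$ be a match of such a template $q$.
For each $e$ write $\Delta_h(e)=\sum_Y n_{Y,e}\,c_Y$.
Give $Y$ the multiset with multiplicities $n_{Y,e}$, and give each ordinary
variable the image of its positions.
By induction each position $\pi$ evaluates to $h(\pi)$, so $u$ is an instance of
$t$.

Conversely, let $u=t\sigma$.
If $\sigma(y)$ is a unit, choose that unit.
If it is a sum, choose $y'+y''+Y$, and split $\sigma(y)$ into two of its arguments
and the rest.
Otherwise keep $y$.
Let $h(\pi)$ be the value of the subterm of $q$ at $\pi$.
By induction, positions labelled by symbols keep their heads, and the children of
a position labelled by $+$ evaluate to $+$-atoms.
So no further normalization takes place, and $h$ is a match.
\end{proof}

The proof shows that a match presents the tree of $u$ as the tree of $q$ with
values plugged in for the variables, and that any other values also give an
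instance of $t$.

\subsection{Basic Properties}

From now on each parameter has a \emph{kind}, which is an infinite symbol of its
sort.
A term is \emph{$r$-deep} if all occurrences of parameters have depth at least
$r$, and no parameter whose kind is an AC symbol is an argument of that symbol.
Small templates cannot tell such parameters from suitable ground terms.

\begin{prop}[Generic instances]\label{prop:generic}
Let $u$ be $r$-deep, and let each parameter $z$ be given an infinite set of ground
terms whose head is the kind of $z$.
There is a substitution $\theta$ with values in these sets such that every
template with a match in $u$ has one in $u\theta$, and every template with at most
$r$ positions that has a match in $u\theta$ has one in $u$.
\end{prop}
\begin{proof}
Substitute one parameter $z$ at a time, by a value $\gamma$ that is not a subterm
of the current term.
The condition on kinds ensures that the result needs no normalization.
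Distinct subterms $e,e'$ remain distinct, by induction on their heights.
Indeed, if $e=z$, then either $e'$ does not contain $z$ and differs from $\gamma$,
or it contains $z$ properly and becomes higher than $\gamma$.
If neither of them is $z$, compare heads and arguments.

Thus $e\mapsto e\theta$ is injective on $\Sub(u)$, and it preserves the heads,
arguments and multiplicities of all subterms other than parameters.
So it carries matches to matches.
Conversely, if $q$ has at most $r$ positions, then a match $h$ of $q$ in $u\theta$
only takes values that occur at depth less than $r$.
These are images of subterms of $u$ other than parameters, so
$\theta^{-1}\circ h$ is a match in $u$.
\end{proof}

\section{AC Patterns: Small Witnesses}\label{sec:small}

Fix finite sets $P$ and $Q$ of templates of one sort.
Let $r\ge1$ bound the number of positions of each template in $Q$, and let $m$ be
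one more than the total number of positions in $P$.

\begin{defi}
A \textbf{witness} is an $r$-deep term $u$ of that sort in which no template of
$Q$ has a match, together with a match $h_p$ of each $p\in P$.
The term $u$ and the values of the $h_p$ are \textbf{named}.
\end{defi}

There are at most $m$ named terms.
By Proposition~\ref{prop:generic}, if there is a witness then there is a ground
one.
We shrink a ground witness in two steps.

\subsection{Height}

\begin{prop}[Truncation]\label{prop:height}
If there is a ground witness, then there is a witness of height at most
$H=m+r+|\Sigma|$.
\end{prop}
\begin{proof}
Let $u$ be a ground witness.
We define $e^\sharp$ for $e\in\Sub(u)$.
If $e$ is named, apply $\sharp$ to its arguments and keep its head.
Otherwise, replace each occurrence at depth exactly $r$ in $e$ of a term $g$ with
an infinite head by a parameter $z_g$, whose kind is that head.
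In the second case $e^\sharp$ has height at most $r+|\Sigma|$.
So $u^\sharp$ has height at most $H$, and it is $r$-deep.

The substitution $z_g\mapsto g$ takes $e^\sharp$ back to $e$.
Hence $\sharp$ is injective, and by Proposition~\ref{prop:generic} together with
Proposition~\ref{prop:templates} we may argue on templates directly as follows.
If $h$ is a match of $q\in Q$ in $u^\sharp$, compose it with this substitution.
No normalization occurs, so (M1) is preserved, and the new vector at a term $e$ is
the sum of the vectors $\Delta_h(e')$ over the subterms $e'$ of $u^\sharp$ that
are sent to $e$.
It lies in $M_q$, so we would get a match of $q$ in $u$.
Thus no template of $Q$ has a match in $u^\sharp$.
Finally, $\sharp$ preserves the heads, arguments and multiplicities of named
terms, so each $\sharp\circ h_p$ is a match.
\end{proof}

\subsection{Width}

An \emph{edge} of $u$ is a pair $(U,e)$ where $U\in\Sub(u)$ is a sum and $U(e)>0$.
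We shall delete edges so that every sum that loses an argument keeps enough
\emph{private} arguments to block the same matches.
Let $K$ be the larger of the maximal arity in $\Sigma$ and
\[
(r+1)\bigl(|Q|(m+1)^r+m+m^2\bigr).
\]

\begin{prop}[Pruning]\label{prop:width}
If a witness $u$ of height at most $H$ has more than $m(K+1)^H$ subterms, then
there is a witness of height at most $H$ with fewer edges.
\end{prop}
\begin{proof}
Partition the sums in $\Sub(u)$ into \emph{blocks}: the named sums form one block,
and every other sum forms a block by itself.
A block $\mathcal B$ has three kinds of \emph{tests}, which a term $e$ may fail.
\begin{itemize}
\item[(T1)] A template $q\in Q$ with a partial map $g$ from $I_q$ to $\mathcal B$.
Consider the vector whose entry at $\pi$ is $g(\pi)(e)$ if $g(\pi)$ is defined and
$0$ otherwise.
The term $e$ fails the test if this vector is not in $M_q$.
\item[(T2)] A sum $U\in\mathcal B$. The term $e$ fails if $U(e)>0$.
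\item[(T3)] Two sums $U,U'\in\mathcal B$. The term $e$ fails if $U(e)\ne U'(e)$.
\end{itemize}
A term that fails a test of $\mathcal B$ is an argument of a member of
$\mathcal B$.
For each test of each block create $r+1$ \emph{demands}, so that a block has at
most $K$ demands.
A \emph{candidate} is an unnamed subterm that is an argument of some sum.
It is \emph{adjacent} to the demands of the tests that it fails.

Suppose that all candidates can be assigned distinct adjacent demands.
Give each candidate a parent, namely a sum in the block of its demand of which it
is an argument.
Every other unnamed subterm is an argument of a subterm with a free head; take
that as its parent.
Each subterm is the parent of at most $K$ others, and following parents leads to a
named term in at most $H$ steps.
So $u$ has at most $m(K+1)^H$ subterms, contrary to the hypothesis.

By Hall's theorem, there is therefore a set $E$ of candidates that is adjacent to
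fewer than $|E|$ demands.
Choose $E$ minimal, and pick $e_0\in E$.
By minimality and Hall's theorem again, the members of $E\setminus\{e_0\}$ can be
assigned distinct adjacent demands.
This uses $|E|-1$ demands, hence \emph{all} demands adjacent to $E$.
Say that $e\in E\setminus\{e_0\}$ is \emph{owned} by the block of its demand;
$e_0$ has no owner.
We have obtained the following property.
\begin{itemize}
\item[$(*)$] If some member of $E$ fails a test of $\mathcal B$, then $r+1$
members of $E$ fail that test and are owned by $\mathcal B$.
\end{itemize}
Delete every edge $(U,e)$ with $e\in E$, unless the block of $U$ owns $e$.
For $v\in\Sub(u)$, let $\bar v$ be obtained recursively by dropping all copies of
the deleted arguments.
By $(*)$ for (T2), a sum that loses an argument keeps at least two.
So heads are preserved and no normalization is needed.
In particular $\bar u$ is $r$-deep and is no higher than $u$.

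\emph{The map $v\mapsto\bar v$ is injective.}
We use induction on heights.
The only case to consider is that of distinct sums $v,w$ with the same head, whose
surviving edges must be shown to differ.
Take $e$ with $v(e)\ne w(e)$, say $v(e)>0$.
If $e\notin E$, the difference survives.
Let $e\in E$.
If $v$ and $w$ lie in the same block, then $(*)$ for (T3) gives a term owned by
that block on which they differ.
Otherwise $(*)$ for (T2) gives an argument of $v$ owned by the block of $v$.
It survives in $v$ and not in $w$.

It follows that $\bar u$ has fewer edges than $u$, since all edges into $e_0$ have
been deleted.

\emph{The matches of $P$ survive.}
Let $\bar h_p(\pi)=\overline{h_p(\pi)}$.
No edge into a named term is deleted, so these values are subterms of $\bar u$,
and (M1) holds.
All named sums lie in one block.
Hence, for $e\in\Sub(u)$, the vector $\Delta_{\bar h_p}(\bar e)$ equals
$\Delta_{h_p}(e)$ if $e\notin E$ or if that block owns $e$, and it is zero
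otherwise.
So (M2) holds.

\emph{No match of $Q$ is created.}
Let $\bar h$ be a match of $q\in Q$ in $\bar u$.
By injectivity, $\bar h(\pi)=\overline{h(\pi)}$ for a unique map $h$ into
$\Sub(u)$, and $h$ satisfies (M1).
For $e\in\Sub(u)\setminus E$ we have
$\Delta_h(e)=\Delta_{\bar h}(\bar e)\in M_q$.
For a block $\mathcal B$, let $g$ be the restriction of $h$ to the positions in
$I_q$ that it sends into $\mathcal B$, and let $v_{\mathcal B}(e)$ be the vector of
the test $(q,g)$.
For $e\in E$ we have
\[
\Delta_h(e)=\Delta_{\bar h}(\bar e)+
\sum_{\mathcal B\text{ does not own }e}v_{\mathcal B}(e).
\]
Suppose that some $v_{\mathcal B}(e)$ is not in $M_q$.
By $(*)$, there are $r+1$ terms owned by $\mathcal B$ that fail the same test.
One of them, $e'$, is not a value of $h$.
Then $\Delta_{\bar h}(\overline{e'})=v_{\mathcal B}(e')\notin M_q$, which
contradicts (M2) for $\bar h$.
So all the vectors in the displayed sum are in $M_q$, and hence so is
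$\Delta_h(e)$.
Thus $h$ is a match of $q$ in $u$, which is impossible.
\end{proof}

\begin{cor}[Small witnesses]\label{cor:small}
If there is a ground witness, then there is a witness with at most $N=m(K+1)^H$
subterms.
Moreover, if a named sum of the former is $B\cdot a$ with $a$ named, then the
corresponding sum of the latter has the form $B\cdot a'$, with the same $B$.
\end{cor}
\begin{proof}
Truncate once, and then prune as long as there are more than $N$ subterms.
Both constructions keep the edges from named sums to named terms, with their
multiplicities, and neither gives a sum new arguments.
\end{proof}

\section{AC Patterns: Reduction to Presburger Arithmetic}\label{sec:presburger}

Corollary~\ref{cor:small} does not bound multiplicities.
We find them with two known results.
Satisfiability of quantifier-free Presburger formulae, with congruences, is in
NP~\cite{BT76}.
Also, every existential Presburger formula can be converted in exponential time
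into an equivalent quantifier-free formula with congruences~\cite{HKMMZ24}.

\begin{thm}\label{thm:sat}
Given a signature and a Boolean pattern, deciding whether some element of $T$
matches the pattern is \NEXP-complete.
The problem is already \NEXP-hard for patterns of the form~\eqref{eq:compl} over
one sort, with one AC symbol, one binary free symbol and two constants.
\end{thm}
\begin{proof}
\emph{Upper bound.}
Guess truth values for the subpatterns $\exists\bar x\,.\,t$ that make the Boolean
pattern true.
For each true one, guess one of the templates of $t$ and put it in $P$.
For each false one, put all the templates of $t$ in $Q$.
By Propositions~\ref{prop:templates} and~\ref{prop:generic}, the pattern is
satisfiable iff some guess has a witness.
The numbers $r$, $m$ and $H$ are polynomial in the input, so $|Q|$, $K$ and $N$
are at most exponential.

Guess a \emph{skeleton}: a rooted acyclic graph with at most $N$ nodes that
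describes an $r$-deep term in normal form, except that each edge leaving a sum
carries an unknown multiplicity.
A quantifier-free formula says that the multiplicities are positive, that sums
have width at least two, and that distinct nodes with the same label differ in
their arguments or multiplicities.
Distinct nodes then denote distinct terms.

For each template $q$ there are at most $N^r$ maps from its positions to nodes, or
$N^m$ if $q\in P$, and (M1) can be checked on the skeleton.
Condition (M2) is a conjunction, over the nodes $e$, of statements
$\Delta_h(e)\in M_q$.
Membership in $M_q$ has an existential definition of polynomial size, hence a
quantifier-free one of exponential size.
So the statement that the skeleton denotes a witness is a quantifier-free
Presburger formula of exponential size.
Its satisfiability can be tested in nondeterministic exponential time.
Corollary~\ref{cor:small} shows that the procedure is complete.

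\emph{Lower bound.}
We reduce from the following \NEXP-complete problem~\cite{vEB97}: given tiles
$\tau_0,\dots,\tau_{d-1}$, horizontal and vertical compatibility relations, and
$n$ in unary, tile the $2^n\times2^n$ square with $\tau_0$ at the origin.
Use an AC symbol $+$, a free binary symbol $f$, and constants $a,b$, read as the
bits $0,1$.
Put $L[x]=f(a,x)$ and encode $\tau_i$ by $L^i[b]$.
Define
\[
C_0[x]=x,\qquad C_{j+1}[x]=C_j[\,f(y_j,x)+z_j\,].
\]
The terms that are not of the form $f(a,x)+f(b,x')$ are exactly the instances of
\begin{gather*}
a,\quad b,\quad f(x,x'),\quad x+x'+x'',\quad a+x,\quad b+x,\quad
f(a,x)+f(a,x'),\\
f(b,x)+f(b,x'),\quad f(f(x,x'),x'')+z,\quad f(x+x',x'')+z .
\end{gather*}
The terms that do not encode tiles are exactly the instances of $L^d[x]$ and, for
$i<d$, of $L^i[p]$ with $p$ one of $a$, $x+x'$, $f(b,x)$, $f(f(x,x'),x'')$ and
$f(x+x',x'')$.

Take $t=f(x,x)$.
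Forbid $f(C_j[p],w)$, where $w$ is a new variable, for $j<2n$ and $p$ in the first
list, and for $j=2n$ and $p$ in the second.
The remaining instances of $t$ consist of two copies of a full binary tree of
depth $2n$ with tiles at its leaves.
The term $C_{2n}[\tau]$ matches this tree iff $\tau$ is the tile at address
$y_0\cdots y_{2n-1}$, which we read as two $n$-bit coordinates.

Forbid every tile other than $\tau_0$ at address $a\cdots a$.
For each horizontally incompatible pair $\tau,\tau'$ and each $k<n$, forbid
$f(C_{2n}[\tau],C_{2n}[\tau'])$ with the two addresses set to
$\bar y\,a\,b^k\,\bar y'$ and $\bar y\,b\,a^k\,\bar y'$.
Here $\bar y$ and $\bar y'$ are shared lists of $n-k-1$ and $n$ variables, and the
$z_j$ of the two copies are renamed apart.
Treat vertical compatibility in the same way.
We have forbidden polynomially many terms of polynomial size, and the remaining
instances of $t$ encode exactly the tilings.
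\end{proof}

\begin{cor}\label{cor:positive}
If $\varphi$ is a Boolean combination of positive patterns, possibly with free
variables, then $T\models\varphi$ is decidable.
In particular, entailment between positive patterns in $T$ is decidable, and so is
the positive $\forall^*\exists^*$ theory of $T$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:unif}, the tuples $\tup{u,\rho(\bar x)}$ such that $u$
does not match $\varphi$ under $\rho$ are described by a Boolean pattern.
\end{proof}

The same procedure also computes sets of multiplicities.
We need this in Section~\ref{sec:elim}.

\begin{cor}\label{cor:count}
Let $V$ be a set of tuples described by a Boolean pattern, and let $+$ be an AC
symbol.
The set of $B\ge2$ such that $V$ contains a tuple $\tup{B\cdot a,B\cdot e,\dots}$,
for some $+$-atoms $a$ and $e$, has a computable Presburger definition.
\end{cor}
\begin{proof}
In each guess, add to $P$ the template $\tup{x+x+X,\ y+y+Y,\ \bar z}$, which names
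the two sums and their atoms.
By Corollary~\ref{cor:small}, every $B$ in the set is realized by a small witness.
Conversely, a witness whose first two components are $B\cdot a'$ and $B\cdot e'$
has a generic instance of the same form.
So we take the disjunction, over all guesses and all skeletons in which these two
sums have one edge each, of the formula above, with the two multiplicities set to
$B$ and the other unknowns existentially quantified.
\end{proof}

\section{Instance: Configurations with Built-in Domains}\label{sec:builtin}

Configurations usually contain integers or other data, constrained by side
conditions.
Suppose that some sorts are \emph{built-in}: their carriers are infinite and form
a structure $D$, their elements are regarded as constants, and no symbol of
$\Sigma$ has a built-in result sort.
A \emph{constrained pattern} has the form $\exists\bar x\,.\,t\wedge\psi$, where
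$t$ is a $\Sigma$-term and $\psi$ is a formula about $D$ whose free variables are
built-in variables of $t$.

\begin{cor}
If the first-order theory of $D$ with equality is decidable, then so is
satisfiability of Boolean combinations of constrained patterns.
\end{cor}
\begin{proof}
Attach $\psi$ to the templates of $t$, and add to (M1) the requirement that $\psi$
holds of the values of the built-in variables.
Each element of $D$ is a finite symbol, so it is never the kind of a parameter.
The maps used in Propositions~\ref{prop:generic}, \ref{prop:height}
and~\ref{prop:width} fix these constants, so the proofs and the bound $N$ are
unchanged.
A skeleton now also has an unknown element of $D$ at each built-in leaf.
The statement that it denotes a witness is a Boolean combination of Presburger
formulae about the multiplicities and formulae of $D$ about the leaves.
The two groups share no unknowns, so satisfiability is decidable.
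\end{proof}

For example, $D$ may be the integers with addition and order.
A heap cell is well formed iff it does not match
$\exists x,a,b,h\,.\,x\mapsto a*x\mapsto b*h$, so this requirement can be added as
one more negated pattern.

\section{AC Patterns: Negation Elimination}\label{sec:elim}

In this section there are no built-in sorts, and we make the following assumption.

\begin{asm}\label{asm:elim}
An AC symbol with a unit is the only AC symbol of its sort, and every AC symbol
has at least two ground atoms.
\end{asm}

Call an AC symbol, and its sort, \emph{finitary} if the symbol has finitely many
ground atoms.
Call the other AC symbols \emph{infinitary}.
All other symbols of a finitary sort are finite.
So the atoms of a finitary symbol contain no sums, and a term of a finitary sort
contains only variables of that sort and of finite sorts.

A set is \emph{complemented} if it and its complement are both explicit.
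By Proposition~\ref{prop:unif}, preimages of complemented sets under terms are
complemented.

Fix an explicit set $U$.
Two terms are \emph{on the same side} if both or neither belong to $U$.
A \emph{context} $C[\square]$ is a term with one hole and no variables, and its
\emph{depth} is the depth of the hole.
We write $u\sim w$ if $C[u]$ and $C[w]$ are on the same side for all contexts $C$.
We shall show that $U$ is complemented iff it ignores deep subterms and the
contents of wide sums, in the following sense.

\begin{defi}\label{def:conditions}
The set $U$ satisfies
\begin{itemize}
\item[$(\mathrm D_k)$] if $C[\alpha]$ and $C[\beta]$ are on the same side for all
$\alpha,\beta$ and all contexts $C$ of depth at least $k$;
\item[(W)] if for every AC symbol $+$ there is a $B\ge2$ such that, for all
$+$-atoms $a$ and $e$,
\[
B\cdot a\sim B\cdot a+B\cdot e\ \text{ if $+$ is finitary},\qquad
B\cdot a\sim B\cdot a+e\ \text{ if $+$ is infinitary}.
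\]
\end{itemize}
\end{defi}

\subsection{Sufficiency}

\begin{prop}\label{prop:suff}
If $U$ satisfies {\rm(W)} and $(\mathrm D_k)$ for some $k$, then $U$ is
complemented.
\end{prop}
\begin{proof}
We define equivalences $\approx_j$ of finite index on $T$.
Let $u\approx_0w$ if $u$ and $w$ have the same sort.
Suppose that $\approx_j$ has $n_j$ classes.
For an AC symbol with constant $B$ in (W), call a sum \emph{wide} if its width is
at least $Bn_j$ in the infinitary case, or at least $B$ times the number of atoms
in the finitary case.
Let $u\approx_{j+1}w$ if $u$ and $w$ have the same head and one of the following
holds:
\begin{enumerate}
\item the head is free, and corresponding arguments are $\approx_j$-equivalent;
\item both are sums that are not wide, and their arguments can be paired off into
$\approx_j$-equivalent pairs;
\item both are wide sums and, if the head is finitary, their multiplicities are
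congruent modulo $B$.
\end{enumerate}

Every class is explicit, by induction on $j$.
By Assumption~\ref{asm:elim}, the set of $+$-atoms is the union of the sets
$\den{f(\bar x)}$ over the symbols $f$ of that sort other than $+$ and its unit.
So the $+$-atoms in a $\approx_j$-class form an explicit set, which settles cases
(1) and (2).
A wide infinitary class consists of the sums of $Bn_j$ atoms, with or without a
further summand $y$.
A wide finitary class is the union of the sets $\den{u_0}$ and
$\den{u_0+B\cdot y}$, where $u_0$ ranges over its finitely many minimal multisets.

Next we prove the following by induction on $j\le k$.
Let $u\approx_jw$ and let $C$ have depth at least $k-j$.
If $j>0$ and $u$ is a sum, assume that the hole is not an argument of the head
symbol of $u$.
Then $C[u]$ and $C[w]$ are on the same side.

For $j=0$ this is $(\mathrm D_k)$.
For $j+1$, in cases (1) and (2), replace the arguments one at a time using the
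induction hypothesis.
In case (3) with a finitary head, $u$ and $w$ each contain $B$ copies of some
atom.
By (W), $u\sim u+B\cdot y$ and $w\sim w+B\cdot y'$ for all $y,y'$, and we can
choose $y,y'$ so that the right-hand sides coincide.
In case (3) with an infinitary head, $u$ has $B$ arguments that are
$\approx_j$-equivalent.
Let $u'$ be obtained by making them all equal to one of them.
By the induction hypothesis, (W), and the induction hypothesis again, the terms
$C[u]$, $C[u']$, $C[u'+w]$ and $C[u+w]$ are on the same side.
By symmetry, so are $C[w]$ and $C[u+w]$.

Taking $j=k$ and $C=\square$ shows that $U$ and its complement are unions of
$\approx_k$-classes.
\end{proof}

\subsection{Necessity: Depth}

Let $r$ bound the number of positions in the templates of the terms defining $U$,
and put $k_0=2r+|\Sigma|+1$.
This number does not depend on a description of the complement.

\begin{prop}\label{prop:depth}
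If $U$ is complemented, then it satisfies $(\mathrm D_{k_0})$.
\end{prop}
\begin{proof}
We first show $(\mathrm D_k)$ for some $k$.
Let $r'$ bound the number of positions in the templates for $U$ and for its
complement, and put $k=r'+|\Sigma|+1$.
Write a context of depth at least $k$ as $C_1[C_2[\square]]$, where $C_1$ has
depth $r'$.
A symbol repeats on the path to the hole of $C_2$, so the head $f$ of $C_2$ is
infinite.
For a parameter $z$ of kind $f$, the term $C_1[z]$ is $r'$-deep.
Its generic instance is an instance of some term $t$ in one of the two
descriptions.
By Propositions~\ref{prop:templates} and~\ref{prop:generic}, $C_1[z]$ is an
instance of $t$.
Hence so is every $C_1[C_2[\alpha]]$, which proves $(\mathrm D_k)$.

Now suppose that $C$ has depth at least $k_0$, with $C[\alpha]\in U$ and
$C[\beta]\notin U$.
Write $C=C_1[C_2[\square]]$, where $C_1$ has depth $2r$.
Let $f$ be the head of $C_2$, which is again infinite, and put
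$\alpha'=C_2[\alpha]$ and $\beta'=C_2[\beta]$.
Both have head $f$.

Take a match in $C_1[\alpha']$ of a template $q$ for $U$.
All variables of $q$ occur at depth less than $r$.
So the distinguished occurrence of $\alpha'$ lies at depth more than $r$ inside
the value of an ordinary variable, or inside one member of the value of a bag
variable.
Replace that occurrence by a hole within this value, and evaluate $q$ again.
We get a term $G[\square_1,\dots,\square_n]$, with one hole for each occurrence of
the variable and all holes at depth more than $r$.
Numbering the distinguished hole first, we have
\[
G[\gamma,\dots,\gamma]\in U\ \text{ for all }\gamma,\qquad
G[\beta',\alpha',\dots,\alpha']=C[\beta]\notin U .
\]
So $G[z_1,\dots,z_n]$, with distinct parameters of kind $f$, is an $r$-deep term
that is not an instance of any term defining $U$.

Some symbol $g$ repeats on the path to the hole of $C_2$.
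Iterating the part between two of its occurrences gives a context $J$ with head
$f$ and depth at least $k$, such that the terms $J[\gamma]$, for $\gamma$ with
head $g$, form an infinite set of terms with head $f$.
Proposition~\ref{prop:generic}, applied with this set, gives
$G[J[\gamma_1],\dots,J[\gamma_n]]\notin U$ for some $\gamma_1,\dots,\gamma_n$.
But $G[J[\gamma_1],\dots,J[\gamma_1]]\in U$.
Changing the $\gamma_i$ one at a time contradicts $(\mathrm D_k)$.
\end{proof}

\subsection{Necessity: Width}

We first consider tuples whose components are all wide.

\begin{prop}[Wide tuples]\label{prop:wide}
Let $+_1,\dots,+_n$ be AC symbols, not necessarily distinct, and let $V$ be a
complemented set of tuples of the corresponding sorts.
There is a $B$ with the following property.
Suppose that in two tuples the $i$th components are $+_i$-sums of width at least
$B$, for all $i$, and that their multiplicities are congruent modulo $B$ whenever
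$+_i$ is finitary.
Then both or neither of the tuples belong to $V$.
\end{prop}
\begin{proof}
Fix terms $t=\tup{t_1,\dots,t_n}$ describing $V$ and its complement, and let
$\ell$ exceed all their sizes.
Sides now refer to $V$.
Suppose that $t_i\sigma$ is a $+_i$-sum of width at least $\ell$.
By Assumption~\ref{asm:elim}, $t_i$ is a variable or a $+_i$-sum, and in the
latter case its non-variable arguments evaluate to atoms.
So $t_i$ is, or has as an argument, a variable whose value is a $+_i$-sum.
Call such a variable \emph{large} for $i$.

\emph{Infinitary components.}
Fix any values of the finitary components.
We claim that all tuples with these values, whose other components are sums of
width at least $\ell$, are on the same side.

For each infinitary index $i$ we choose a sum $G_i$ of $\ell$ distinct
$+_i$-atoms, so that each chosen atom occurs exactly once in the tuple formed by
the $G_i$ and the fixed components.
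This can be done as follows.
If some $+_i$-atom contains a sum, then raising a multiplicity gives infinitely
many $+_i$-atoms of one height.
Otherwise, no $+_i$-atom has a proper subterm whose sort has an AC symbol, since
that subterm could be replaced by a sum.
Treat the indices of the first type in order of non-increasing height, and then
those of the second type.
At each step avoid the subterms of the fixed components and of the atoms already
chosen.
A new atom cannot contain an earlier one, by height in the first case and by sort
in the second.

Write this tuple as $t^*\sigma^*$.
A large variable for an infinitary index $i$ occurs only once in $t^*$, because
each of its occurrences produces an occurrence of some atom of $G_i$.
We can therefore enlarge its value without affecting other components.
So $\den{t^*}$ contains every tuple with the fixed finitary components whose other
components have the form $G_i+_iX_i$.

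Now let $t\sigma$ be any tuple as in the claim.
For each infinitary $i$, take a large variable and add to its value all the $G_j$
with ${+_j}={+_i}$.
These variables do not occur in the finitary components.
The resulting tuple lies in both $\den t$ and $\den{t^*}$, which proves the claim.

\emph{Finitary components.}
By the claim, we may fix the infinitary components once and for all, and pass to
the preimage of $V$.
So assume that all components are finitary.
Instantiate the variables of finite sorts in all possible ways.
Components belonging to different symbols then share no variables, and we can
treat one symbol $+$ at a time, keeping the other components fixed.

Let $A$ be the set of $+$-atoms, and let $p$ be the number of components for $+$.
We view their values as a family $x=(x_a)_{a\in A}$ of multiplicity vectors
$x_a\in\N^p$.
Each term contributes finitely many \emph{pieces}
\[
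b+M^A=\{x\mid x_a-b_a\in M\text{ for all }a\in A\},
\]
where $M\subseteq\N^p$ is generated by the coefficient vectors of its variables.
(If $+$ has no unit, first write each variable as an atom plus a possibly empty
multiset.)
Whatever the other components are, both sides are unions of pieces from this one
finite list.
Below, ``piece'' means one of those used in these unions, but all constants are
chosen for the whole list.

Let $\cone(M)$ be the real cone spanned by $M$, which is closed.
The monoid $\cone(M)\cap\Z^p$ is finitely generated by Gordan's lemma, and each
generator has a positive multiple in $M$.
So there is a $c\ge1$ with $c\,(\cone(M)\cap\Z^p)\subseteq M$ for all $M$ in the
list.
Also choose a strictly positive integer vector $v^*$ that lies on the boundary of
none of these cones; this only requires avoiding finitely many hyperplanes.
For vectors $w,w'$, let $(w,w')$ be the family equal to $w$ at one fixed atom and
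to $w'$ at all the others.
There is at least one other atom, by Assumption~\ref{asm:elim}.

Let every component of $x$ be wider than the corresponding component of every $b$
in the list.
If $x\in b+M^A$, then $M$ contains a strictly positive vector $v$.
For large $L$, the vectors $w=Lv-v^*$ and $w'=Lv^*-v$ are strictly positive, and
\[
(L^2-1)\,v=Lw+w',\qquad (L^2-1)\,v^*=w+Lw'.
\]
Some piece $b'+M'^A$ contains $x+ci\,(w,w')$ for infinitely many $i$.
Dividing by $i$ and passing to the limit gives $w,w'\in\cone(M')$.
Fix one such $i$.

Since $v$ is a combination of $w$ and $w'$ with both coefficients positive, the
vectors $jv-iw$ and $jv-iw'$ lie in $\cone(M')$ for large $j$.
By the choice of $c$, the piece $b'+M'^A$ then contains $x+cj\,(v,v)$.
So does $b+M^A$.
Hence $b'+M'^A$ is on the side of $x$.

The vector $v^*$ also lies in $\cone(M')$, hence in its interior.
So for every fixed family $y$ of integer vectors and all large $j$, the vectors
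$y_a+jv^*-iw$ and $y_a+jv^*-iw'$ lie in $\cone(M')$.
Therefore
\[
x+cy+cj\,(v^*,v^*)\ \text{ is on the side of $x$ for all large $j$.}
\]
Finally, let $x'=x+cy$ also have wide components.
The same conclusion for $x'$, with the zero family, shows that
$x'+cj\,(v^*,v^*)$ is on the side of $x'$ for large $j$.
So $x$ and $x'$ are on the same side.
Any sufficiently large common multiple of the numbers $c$ can serve as $B$.
\end{proof}

\begin{prop}\label{prop:W}
If $U$ is complemented, then it satisfies {\rm(W)}.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:depth}, $U$ satisfies $(\mathrm D_k)$ for $k=k_0$.
Suppose that (W) fails for $+$, and take counterexamples for $B=j!$ with $j\ge2$.
If the hole is an argument of $+$, move the other arguments of that sum into the
hole.
We obtain contexts $C_j$ whose holes are not arguments of $+$, and $+$-sums
$X_j,X'_j$ of width at least $j!$, such that $C_j[X_j]$ and $C_j[X'_j]$ are on
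different sides.
If $+$ is finitary, the multiplicities of $X_j$ and $X'_j$ are congruent modulo
$j!$.
By $(\mathrm D_k)$, each $C_j$ has depth less than $k$.

Explore the $C_j$ from the root, passing to a subsequence at each node.
We may assume that the node is the hole for all $j$ or for none.
In the latter case we may assume that its head is independent of $j$ and, if it
is a sum, that its width is constant or tends to infinity.
Stop at depth $k$, at the hole, and at sums whose width tends to infinity.
Elsewhere continue with the arguments, listed in any order.
Only finitely many nodes are visited.

By $(\mathrm D_k)$, the subterms at the stops of depth $k$ can be replaced by
fixed terms with the same heads.
Put distinct variables at the other stops.
This gives a term $g(x_1,\dots,x_n)$, independent of $j$, and for each $j$ two
tuples of sums whose images under $g$ are on different sides.
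The widths of all components tend to infinity.
The two tuples differ only in the component containing the hole.
If that component is finitary, then it is the hole itself, because finitary atoms
contain no sums.
For large $j$ this contradicts Proposition~\ref{prop:wide}, applied to the
preimage of $U$ under $g$.
\end{proof}

\subsection{The Decision Procedure}

\begin{thm}\label{thm:elim}
Under Assumption~\ref{asm:elim}, an explicit set $U$ is complemented iff it
satisfies $(\mathrm D_{k_0})$ and {\rm(W)}.
Given explicit sets $U_0$ and $U$, it is decidable whether $U_0\setminus U$ is
explicit, and an explicit description can be computed when there is one.
The last statement also holds for every one-sorted AC signature without units.
\end{thm}
\begin{proof}
The characterization combines Propositions~\ref{prop:suff}, \ref{prop:depth}
and~\ref{prop:W}.

By Proposition~\ref{prop:unif}, $U_0\setminus U$ is explicit iff
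$\den t\setminus U$ is explicit for each term $t$ defining $U_0$.
By the same proposition, $\den t\setminus U$ is explicit iff the preimage of $U$
under $t$ is complemented.
Adding a tuple symbol preserves Assumption~\ref{asm:elim}.
So it suffices to decide the two conditions for an explicit set, which we again
call $U$.

Call the terms $f(y_1,\dots,\square,\dots,y_n)$ with $f$ free, and $\square+y$
with $+$ AC, \emph{elementary}.
The contexts of depth $k$ are the instances of finitely many compositions
$g(\bar y,\square)$ of $k$ elementary terms with disjoint variables.
Here no two consecutive elementary terms may use the same AC symbol, and the
variable of $\square+y$ may not be given the unit of $+$.
Condition $(\mathrm D_{k_0})$ need only be checked for contexts of depth exactly
$k_0$.
So it fails iff, for one such $g$, some tuple $\tup{x,x',\bar y}$ respects the
restriction on units and has $g(\bar y,x)\in U$ and $g(\bar y,x')\notin U$.
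This is decidable by Proposition~\ref{prop:unif} and Theorem~\ref{thm:sat}.

If $(\mathrm D_{k_0})$ holds, then (W) need only be checked for contexts of depth
less than $k_0$.
Fix an AC symbol $+$ and a composition $g$ of fewer than $k_0$ elementary terms.
If $+$ is finitary, consider the tuples $\tup{x,x',\bar y}$ such that
$g(\bar y,x)$ and $g(\bar y,x+x')$ are on different sides.
If $+$ is infinitary, consider the tuples $\tup{x,x',x'',\bar y}$ such that
$g(\bar y,x)$ and $g(\bar y,x+x'')$ are on different sides.
(Absorbing every atom is equivalent to absorbing every term $x''$.)
In both cases Corollary~\ref{cor:count} gives a Presburger definition of the
numbers $B$ that are refuted by an instance of $g$.
We can therefore decide whether some $B\ge2$ is refuted by none.

If $U_0\setminus U$ is explicit, enumerate finite lists of terms and test each
against it using Theorem~\ref{thm:sat}.

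Finally, a one-sorted signature without units violates
Assumption~\ref{asm:elim} only if it consists of one AC symbol and one constant
$a$.
Then $T$ is the semigroup of positive integers and $U_0\setminus U$ is ultimately
periodic.
It is always explicit, being a finite union of sets $\den{i\cdot a}$ and
$\den{i\cdot a+j\cdot y}$.
\end{proof}

The result of eliminating a negation can be enormous, although the emptiness test
takes only nondeterministic exponential time.

\begin{prop}
There are complemented sets, described by terms of total size $O(n^2)$, for which
every explicit description of the complement has at least
$\mathrm{tower}(n)$ terms, where $\mathrm{tower}(0)=1$ and
$\mathrm{tower}(n+1)=2^{\mathrm{tower}(n)}$.
\end{prop}
\begin{proof}
Use one sort, an AC symbol with a unit, and a unary symbol $s$.
Put $C_0[x]=x$ and $C_{j+1}[x]=C_j[s(x)+y_j]$.
Let $U$ be defined by $C_{n+1}[x]$ and by $C_j[s(x)+s(x)+y]$ for $j<n$.
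Its complement consists of the codes of the hereditarily finite sets of rank at
most $n$, of which there are $\mathrm{tower}(n)$.
A term with a variable has infinitely many instances, so an explicit description
must list them all.
\end{proof}

\section{Additional Related Work}\label{sec:related}

For free symbols, the work of Lassez and Marriott~\cite{LM87} was extended to
richer formulae in~\cite{LMM91,Taj93,Pic03}, to permutative theories
in~\cite{Fer98}, and to order-sorted algebras in~\cite{MS15}.
The use of generic instances, and the idea of pushing a disequality deeper in
Proposition~\ref{prop:depth}, come from this line of work.

Modulo AC, the closest results are those of Lugiez and Moysset~\cite{LM94} and of
Fern\'andez~\cite{Fer96}.
The former use tree automata to solve the complement problem for linear terms, and
for terms in which the occurrences of each repeated variable lie under a single
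node.
The latter decides negation elimination in the linear case.
A procedure for the general complement problem was announced by Kounalis, Lugiez
and Pottier~\cite{KLP91}.
The later literature, including~\cite{RTA}, treats the general case as open, and
we use nothing from that paper.

The existential theory of $T$ is decidable~\cite{Com93}, while its $\Sigma_3$
theory~\cite{Tre92} and its $\exists^*\forall^*$ theory~\cite{Mar02} are not.
Corollary~\ref{cor:positive} decides the $\exists^*\forall^*$ sentences in which
equations that mention universally quantified variables occur only negatively.
By~\cite{Mar02}, this restriction cannot be dropped.
Keeping a few distinguishing members of each collection is familiar from selective
filtration in modal logic and from decision procedures for set
theory~\cite{OP12}.
What Proposition~\ref{prop:width} adds is the use of private arguments, together
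with closure of $M_q$ under addition, to handle multiplicities and to keep the
bound singly exponential.

Work on the metatheory of matching logic has concentrated on deduction over all
models~\cite{Ros17,CR19,CR26}.
Our results concern the intended term model, whose full theory is undecidable in
general.

\section{Conclusion and Future Work}\label{sec:conclusion}

Boolean combinations of term patterns modulo AC form a decidable fragment of
matching logic, even with nested multisets, repeated variables and built-in data.
Without built-in data the fragment is \NEXP-complete.
Under Assumption~\ref{asm:elim}, the negation of a disjunction of terms can be
eliminated exactly when membership ignores deep subterms and, up to congruences,
the contents of wide sums, and this property is decidable.

Several questions remain.
Theorem~\ref{thm:elim} treats differences of explicit sets, not arbitrary Boolean
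patterns.
It also excludes many-sorted signatures in which an AC symbol has a single atom.
Such a symbol gives its sort the full power of Presburger arithmetic, so (W) is no
longer necessary.
We have not determined the complexity of deciding negation elimination, or that of
Corollary~\ref{cor:positive}, whose proof passes through unification.
Finally, it would be useful to extend the results to idempotent symbols and to
order-sorted signatures.

\end{document}
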